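\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Motivic Iterated Integrals as Holonomy]{Motivic Generic Iterated
Integrals as Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Ch}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Real}{\operatorname{Real}}
\newcommand{\ser}{\langle\langle X\rangle\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
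We give a short proof of the theorem of Furusho and Jafari that generic
iterated integrals on the affine line lift to the Bloch--K\v r\'\i\v z Hopf
algebra of any field, satisfy the usual relations and Goncharov's coproduct
formula there, and have the expected Hodge realization. One recursion for a
generating series replaces the combinatorics of trees and polygons. It
defines a flat connection, and the motivic iterated integrals are its
holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix a field $F$. Bloch and K\v r\'\i\v z \cite{BK} attach to it a
differential graded algebra (DGA) $\N$ of cubical algebraic cycles and a
graded Hopf algebra
$$\chi_F=H^0B(\N)=\bigoplus_{r\ge0}\chi_F(r),$$
whose graded comodules are their mixed Tate motives. An iterated integral
$$\int_a^b\frac{dt}{t-s_1}\circ\dots\circ\frac{dt}{t-s_n},
\qquad a,b,s_i\in F,$$
ought to have a counterpart in $\chi_F(n)$. Furusho and Jafari \cite{FJ},
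building on Gangl, Goncharov and Levin \cite{GGL1}, found one under the
following hypothesis.

\begin{defn}
A finite sequence in $F$ is \emph{simple} if no non-zero element occurs in it
twice. We call $(a;s_1,\dots,s_n;b)$ \emph{generic} if it is simple or if
$a=b$.
\end{defn}

For each generic sequence we construct an element
$\I(a;s_1,\dots,s_n;b)\in\chi_F(n)$, the same as theirs, and we reprove their
three theorems about it.

\begin{thm}\label{properties}
Each of the following identities holds whenever the sequences in it are
generic.
\begin{enumerate}
\item Triviality: $\I(a;b)=1$, and $\I(a;s_1,\dots,s_n;a)=0$ for $n\ge1$.
\item Shuffle relation:
$$\I(a;s_1,\dots,s_n;b)\,\I(a;s_{n+1},\dots,s_{n+m};b)
=\sum_{\sigma\in Sh(n,m)}\I(a;s_{\sigma(1)},\dots,s_{\sigma(n+m)};b).$$
\item Path composition:
$$\I(a;s_1,\dots,s_n;b)=\sum_{k=0}^n
\I(a;s_1,\dots,s_k;c)\,\I(c;s_{k+1},\dots,s_n;b).$$
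\item Antipode relation:
$\I(a;s_1,\dots,s_n;b)=(-1)^n\,\I(b;s_n,\dots,s_1;a)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{coproduct}
If $(s_0;s_1,\dots,s_n;s_{n+1})$ is generic, then
$\Delta\I(s_0;s_1,\dots,s_n;s_{n+1})$ equals
$$\sum_{0=i_0<\dots<i_{k+1}=n+1}
\I(s_0;s_{i_1},\dots,s_{i_k};s_{n+1})\otimes
\prod_{j=0}^k\I(s_{i_j};s_{i_j+1},\dots,s_{i_{j+1}-1};s_{i_{j+1}}).$$
\end{thm}

\begin{thm}\label{hodge}
Suppose that $F\subset\C$. For every generic sequence,
$$\Real\,\I(a;s_1,\dots,s_n;b)=(-1)^n\,\I^{\HH}(a;s_1,\dots,s_n;b),$$
where $\I^{\HH}$ is the framed Hodge--Tate structure given by the torsor of
paths from $a$ to $b$ on the punctured line.
\end{thm}

Here $\Real$ is the Hodge realization by integration over chains of
\cite[\S8]{BK}, which is the one computed in \cite{FJ}. We take for the
chains those of Hanamura, Kimura and Terasoma \cite{HKT}, which makes it
unconditional. Its comparison with the abstract realization of
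\cite[\S7]{BK} is a separate question about realization maps, and is not
reproved here (see Remark \ref{BKreal}).

The proof rests on one equation. We collect all the cycles in a series $R$ in
non-commuting variables $X_s$, defined by
$$R=\ell X_0+h(E+R^2).$$
Here $\ell$ is the graph of the coordinate, $E$ records the non-zero
punctures, and $h$ is a contracting homotopy of the affine line. A short
induction computes $dR$ and shows that $R$ defines flat connections. The
elements $\I$ are coefficients of their holonomy. Holonomy respects tensor
products, so Theorems \ref{properties} and \ref{coproduct} reduce to the
Leibniz rule. Theorem \ref{hodge} holds because the path-ordered exponential
of $R$ is a flat section. We need no DGA of trees, no decompositions of
polygons, no cancellation of trees in pairs, and no minimal models.

Section 2 recalls the bar construction and defines holonomy. Section 3
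constructs $R$, and Section 4 the elements $\I$. Section 5 proves Theorems
\ref{properties} and \ref{coproduct}. Section 6 recalls the definitions
behind Theorem \ref{hodge}, which is proved in Section 7. Section 8 compares
our definitions with those of \cite{FJ} and \cite{BK}.

The cycles are those of \cite{GGL1,GGL2,FJ}, and the chains of Section 7
appear there and, for polylogarithms, in \cite{BK}. The morphism of Hodge
structures in Section 7 and the treatment of divergent integrals by shuffles
follow \cite{FJ}. No statement of \cite{GGL1,GGL2,FJ} is used in the proofs.
The closest work in method is that of Soud\`eres \cite{S1,S2} on
$\mathbb P^1-\{0,1,\infty\}$. The homotopy $h$ and the role of Ihara's special
derivations are taken from there. He works with trees and Lyndon bases, and
reaches some non-generic cycles that we do not treat. Our recursion is
modelled on Chen's power series connections \cite{C}. Flat connections over
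$\N$ are the twisting matrices of K\v r\'\i\v z and May \cite{KM}; see also
\cite{L}. The reading of the coproduct as composition of automorphisms of a
path algebra is Goncharov's \cite{G2}. Our contribution is the way these
ideas are combined, above all in Lemma \ref{families} and Proposition
\ref{MC}, so that the combinatorics disappears.

\section{On the Bar Construction of the Cycle Algebra.}

Put $\Box=\mathbb P^1_F-\{1\}$. The faces of $\Box^m$ are given by equations
$z_i=0$ or $z_i=\infty$. Let $\Alt$ be the projector onto the cycles that
change sign when two coordinates are exchanged or one is inverted. Then
$\N^i(r)$ is the space of alternating rational cycles of codimension $r$ in
$\Box^{2r-i}$ that meet all faces properly. With the product
$\Alt(Z\times Z')$ and the differential
$\sum_i(-1)^{i-1}(\partial^i_0-\partial^i_\infty)$, which commutes with
$\Alt$, these spaces form the graded commutative DGA $\N$ \cite{BK}.

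For a right DG module $L$ over $\N$, the bar complex $B(L,\N)$ is spanned by
symbols $l[a_1|\cdots|a_k]$ with $l\in L$ and $a_i\in\bigoplus_{r>0}\N(r)$.
We will only differentiate symbols with $l\in L^0$ and $a_i\in\N^1$. These
have degree $0$, and with the signs of \cite{FJ},
\begin{equation}\label{bar}
\begin{split}
d\bigl(l[a_1|\cdots|a_k]\bigr)={}&dl\,[a_1|\cdots|a_k]-la_1[a_2|\cdots|a_k]\\
&-\sum_i l[\cdots|da_i|\cdots]-\sum_i l[\cdots|a_ia_{i+1}|\cdots].
\end{split}
\end{equation}
One writes $B(\N)=B(\Q,\N)$. Its subspace $T=\bigoplus_k(\N^1)^{\otimes k}$
is a commutative Hopf algebra for the shuffle product and the deconcatenation
coproduct $\Delta$. On closed elements these induce the operations of
$\chi_F$.

\begin{defn}{\bf (Holonomy).}
Let $M=\prod_{n\ge0}M_n$ with each $M_n$ a finite dimensional $\Q$-vector
space. Tensor products of such spaces are completed, and linear maps are
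continuous. A \emph{connection} on $M$ is a linear map $\omega$ that sends
$M_n$ to $\prod_{r\ge1}\N^1(r)\otimes M_{n+r}$. In a homogeneous basis, write
$\omega(m_u)=\sum_v\Omega_{uv}m_v$. The \emph{holonomy} of $\omega$ is the map
$G:M\to T\otimes M$ with matrix $\sum_{k\ge0}[\Omega|\cdots|\Omega]$, that
is,
$$G(m_u)=\sum_wG_{uw}m_w,\qquad
G_{uw}=\sum_{k\ge0}\ \sum_{u=u_0,u_1,\dots,u_k=w}
[\Omega_{u_0u_1}|\cdots|\Omega_{u_{k-1}u_k}].$$
A set $U$ of indices is \emph{stable} if $v\in U$ and $\Omega_{uv}\ne0$ imply
$u\in U$. We say that $\omega$ is \emph{flat on $U$} if moreover
$(d\Omega+\Omega^2)_{uv}=0$ for all $u,v\in U$.
\end{defn}

Note that $\omega(m)=0$ implies $G(m)=m$. If $U$ is stable and $w\in U$, then
only indices in $U$ contribute to the sums $G_{uw}$.

\begin{lem}\label{holonomy}
\begin{enumerate}
\item $\Delta G_{uw}=\sum_vG_{uv}\otimes G_{vw}$.
\item A linear map that intertwines two connections intertwines their
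holonomies. The holonomy of $\omega\otimes1+1\otimes\omega'$ on $M\otimes M'$
is $G\otimes G'$, the coefficients being multiplied in $T$.
\item Let $\omega$ be flat on $U$ and let $w\in U$. Then every $G_{uw}$ is
closed. If elements $\eta_v\in L^0$, $v\in U$, satisfy
$d\eta_v=\sum_u\eta_u\Omega_{uv}$, then $\sum_u\eta_uG_{uw}$ is closed in
$B(L,\N)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
Part (1) and the first claim of (2) are immediate from the definition.
Expanding a $k$-fold iterate of $\omega\otimes1+1\otimes\omega'$ amounts to
choosing which of the $k$ slots belong to $\omega$. The sum over these
choices is the shuffle product, which proves (2). For (3), restrict all
matrices to $U$. By \eqref{bar},
$$d(\eta G)=(d\eta-\eta\Omega)\,G
-\sum\eta\,[\Omega|\cdots|\Omega|\,d\Omega+\Omega^2\,|\Omega|\cdots|\Omega]=0,$$
and $dG$ is given by the last term with $\eta$ omitted.\qed

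\section{Families and Cycles.}

We let cycles vary with a point $x\in\Gm$. The following class of families is
closed under all the operations we need, so that proper intersection with the
faces never has to be checked again.

\begin{defn}{\bf (Family).}
Let $P\subset F^\times$ be finite. A \emph{$P$-family} of codimension $r$ is a
closed subscheme $Z\subset\Gm\times\Box^m$, disjoint from the faces
$z_i=\infty$, such that for every $I\subset\{1,\dots,m\}$ the scheme
$Z_I=Z\cap\{z_i=0:i\in I\}$
\begin{enumerate}
\item[(a)] is smooth over $F$ and of pure codimension $r$ in
$\Gm\times\Box^{m-|I|}$ (or empty), and
\item[(b)] is smooth over $\Gm$ or lies over a single point of $P$.
\end{enumerate}
Its degree is $2r-m$. It \emph{vanishes at $0$} if it is closed in
$\A^1\times\Box^m$. Let $\F_P$ be the $\Q$-span of the $P$-families, modulo
$\emptyset=0$ and $\sigma Z=\operatorname{sgn}(\sigma)Z$ for permutations
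$\sigma$ of the $z_i$. An element of $\F_P$ vanishes at $0$ if it is a
combination of families that do.
\end{defn}

Each $Z_I$ is again a $P$-family, so $dZ=\sum_i(-1)^{i-1}Z_{\{i\}}$ makes
$\F_P$ a complex. The elements vanishing at $0$ form a subcomplex.

\begin{lem}\label{families}
\begin{enumerate}
\item If $P\cap Q=\emptyset$, the fibre product over $\Gm$ defines a product
$\F_P\otimes\F_Q\to\F_{P\cup Q}$. It is associative and graded commutative,
and satisfies the Leibniz rule. It vanishes at $0$ if one factor does.
\item Let $x\in F^\times-P$, and let $Z(x)$ be the fibre of $Z$ at $x$. Then
$Z\mapsto\Alt Z(x)$ is a map $\F_P\to\N$ compatible with $d$ and with
products. The constant family $\Gm\times Z(x)$ is an $\emptyset$-family.
\item If the $P$-family $Z$ vanishes at $0$, then
$$hZ=\{(x,\,1-x/y,\,z):x\in\Gm,\ (y,z)\in Z\}$$
is a $P$-family that vanishes at $0$. We have $dhZ+h\,dZ=Z$, and
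$h(ZC)=(hZ)C$ for a constant family $C$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
(1) The faces of $Z\times_{\Gm}Z'$ are the schemes $Z_I\times_{\Gm}Z'_J$. If
one factor is smooth over $\Gm$, this scheme is smooth over the other factor,
of the expected dimension, and so inherits (a) and (b) from it. Otherwise the
factors lie over different points and the scheme is empty. The algebraic
rules are clear. The last claim holds because $Z\times_{\Gm}Z'$ is closed in
$Z\times\Box^{m'}$.

(2) By (a) and (b), each $Z_I(x)$ is empty or smooth of codimension $r$. Thus
$Z(x)$ meets every face transversally.

(3) The function $1/(1-z_0)$ is regular on $\Box$ and vanishes at $\infty$.
The scheme $hZ$ is the inverse image of $Z$ under
$$\A^1\times\Box\times\Box^m\longrightarrow\A^1\times\Box^m,\qquad
(x,z_0,z)\longmapsto\Bigl(\frac{x}{1-z_0},z\Bigr).$$
So it is closed, misses $x=0$ and $z_0=\infty$, and is isomorphic to
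$\Gm\times Z$. Its faces not involving $z_0$ are
$h(Z_I)\cong\Gm\times Z_I$, which are smooth over $\Gm$. The equation $z_0=0$
means $x=y$, so the remaining faces are the $Z_I$. Hence $hZ$ is a
$P$-family and $dhZ=Z-h\,dZ$. The last formula is clear.\qed

\medskip
Fix a finite set $S\subset F$ containing $0$, and non-commuting variables
$X_s$, $s\in S$, of degree $0$. For a word $w=s_1\cdots s_n$ put $|w|=n$ and
$X_w=X_{s_1}\cdots X_{s_n}$, and let $P(w)$ be the set of its non-zero
letters. By Lemma \ref{families}(1),
$$\mathcal A=\prod_{w\text{ simple}}\F_{P(w)}\,X_w$$
is a DGA, where $(ZX_u)(Z'X_v)$ is $ZZ'X_{uv}$ if $uv$ is simple and $0$
otherwise. Let $\ell\subset\Gm\times\Box$ be the $\emptyset$-family $z=x$.
For $s\ne0$ let $e_s$ be the point $s$ of $\Gm\times\Box^0$, an
$\{s\}$-family of degree $2$. Put $E=\sum_{s\ne0}e_sX_s$. Then $d\ell=0$ and
$dE=0$.

\begin{defn}{\bf (The series $R$).}
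Define $R=\sum_{w\ne\emptyset}\rho_wX_w\in\mathcal A$ by
\begin{equation}\label{rec}
R=\ell X_0+h(K),\qquad K=E+R^2.
\end{equation}
\end{defn}

In other words $\rho_0=\ell$, $\rho_s=he_s$ is the graph of $1-x/s$, and
$\rho_w=h\sum_{w=uv}\rho_u\rho_v$ for $|w|\ge2$. By induction every $\rho_w$
other than $\rho_0$ vanishes at $0$. Since $\rho_0\rho_0=0$, the coefficients
of $K$ vanish at $0$, and $h$ does apply to them. The element $\rho_w$ has
degree $1$ and codimension $|w|$, and does not depend on $S$.

For $x\in F^\times$ let $R(x)=\sum\rho_w(x)X_w$, the sum being over the words
for which $(x,w)$ is simple. Put $R(0)=0$. Regard the coefficients as
constant families, and let $\theta$ be the odd derivation of $\mathcal A$
given by
\begin{equation}\label{theta}
\theta(X_s)=X_sR(s)-R(s)X_s,\qquad
\theta(ZX_w)=(-1)^{\deg Z}Z\,\theta(X_w).
\end{equation}

\begin{prop}\label{MC}
$dR=E+R^2+\theta R$.
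\end{prop}

\noindent{\bf Proof.}
Since $e_sZ=e_sZ(s)$, we have $ER-RE=\theta E$. By Lemma \ref{families}(3),
$h\theta=-\theta h$. Suppose that $dR=K+\theta R$ holds for words of length
less than $n$. Then, for words of length $n$,
$$dK=(dR)R-R(dR)=ER-RE+\theta(R^2)=\theta K.$$
As $\theta X_0=0$, it follows that in length $n$
$$dR=dhK=K-h\theta K=K+\theta hK=K+\theta R.\qed$$

From now on we apply $\Alt$ and view $R(x)$ in the algebra $\N\ser$ of series
in all words, the missing coefficients being zero. Formula \eqref{theta} then
defines a derivation $\theta$ of $\N\ser$.

\begin{cor}\label{fibre}
For every $x\in F$, $R(x)$ is a Lie series with coefficients in $\N^1$. If
$(x,w)$ is simple, the coefficient of $X_w$ in $dR(x)-R(x)^2-\theta R(x)$ is
zero.
\end{cor}

\noindent{\bf Proof.}
For odd coefficients $Z_i$ and Lie monomials $L_i$, we have
$(\sum Z_iL_i)^2=\frac12\sum Z_iZ_j[L_i,L_j]$. Whether a word is discarded
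depends only on how often each letter occurs in it, so discarding preserves
Lie series. The first claim now follows from \eqref{rec} by induction. The
second is trivial for $x=0$, and otherwise it is the fibre of Proposition
\ref{MC} at $x$.\qed

\section{Iterated Integrals and Connections.}

For $a,b\in F$ define a connection on $A=\Q\ser$ by
$$\omega_{ab}(p)=R(a)\,p-p\,R(b)+\theta(p).$$
For all $a,b,c\in F$ and $s\in S$ we have
\begin{equation}\label{leib}
\omega_{ab}(pq)=\omega_{ac}(p)\,q+p\,\omega_{cb}(q),\qquad
\omega_{aa}(1)=0,\qquad\omega_{ss}(X_s)=0.
\end{equation}
We use the basis $X_u$ of $A$. A \emph{subword} of $w$ is a word obtained by
deleting some letters. Since $\omega_{ab}$ only inserts letters, the subwords
of $w$ form a stable set.

\begin{prop}\label{flat}
If $(a,w,b)$ is simple, then $\omega_{ab}$ is flat on the subwords of $w$.
\end{prop}

\noindent{\bf Proof.}
On $\N\ser$ put
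$$\nabla_{ab}(p)=dp-\theta p-R(a)p+(-1)^{\deg p}pR(b),\qquad
C_{ab}=\nabla_{ab}^2.$$
Then $C_{ab}(X_u)=-\sum_v(d\Omega+\Omega^2)_{uv}X_v$. We have
$\nabla_{ab}(pq)=\nabla_{ac}(p)q+(-1)^{\deg p}p\nabla_{cb}(q)$ and
$\nabla_{ss}X_s=0$. Therefore
$$C_{ab}(pq)=C_{ac}(p)\,q+p\,C_{cb}(q),\qquad C_{ss}(X_s)=0.$$
Let $u=u_1\cdots u_k$, $u_0=a$ and $u_{k+1}=b$. Applying this rule to
$X_u=1\cdot X_{u_1}\cdot1\cdots X_{u_k}\cdot1$ gives
$$C_{ab}(X_u)=\sum_{j=0}^kX_{u_1}\cdots X_{u_j}\,C_{u_ju_{j+1}}(1)\,
X_{u_{j+1}}\cdots X_{u_k}.$$
The same rule gives $C_{xy}(1)=C_{x0}(1)-C_{y0}(1)$, and
$-C_{x0}(1)=dR(x)-R(x)^2-\theta R(x)$. If inserting a word $v$ between $u_j$
and $u_{j+1}$ produces a subword of $w$, then $(u_j,v,u_{j+1})$ is simple. By
Corollary \ref{fibre}, $X_v$ does not occur in $C_{u_ju_{j+1}}(1)$.\qed

\begin{defn}{\bf (Motivic iterated integral).}
Let $G_{ab}$ be the holonomy of $\omega_{ab}$. Define $\I(a;w;b)\in T$ by
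$$\I_{ab}=G_{ab}(1)=\sum_w\I(a;w;b)\,X_w.$$
\end{defn}

These elements do not depend on $S$. If $(a;w;b)$ is generic, then
$\I(a;w;b)$ is closed and so defines an element of $\chi_F(|w|)$. Indeed
$\I_{aa}=1$ by \eqref{leib}, and for simple sequences we apply Proposition
\ref{flat} and Lemma \ref{holonomy}(3).

\section{Proof of Theorems \ref{properties} and \ref{coproduct}.}

We prove the identities in $T$, where they hold for all sequences. Triviality
is the equation $\I_{aa}=1$, together with the fact that $\I_{ab}$ has
constant term $1$.

By \eqref{leib}, the multiplication of $A$ intertwines
$\omega_{ac}\otimes1+1\otimes\omega_{cb}$ with $\omega_{ab}$. Lemma
\ref{holonomy}(2) gives
\begin{equation}\label{mult}
G_{ab}(pq)=G_{ac}(p)\,G_{cb}(q).
\end{equation}
For $p=q=1$ this reads $\I_{ab}=\I_{ac}\I_{cb}$, which is path composition.

Let $\kappa:A\to A\otimes A$ be the algebra map for which the $X_s$ are
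primitive. The series $R(a)$, $R(b)$ and $\theta(X_s)$ are Lie series, hence
primitive. So $\kappa$ intertwines $\omega_{ab}$ with
$\omega_{ab}\otimes1+1\otimes\omega_{ab}$, and Lemma \ref{holonomy}(2) gives
$\kappa(\I_{ab})=\I_{ab}\otimes\I_{ab}$. The coefficient of $X_u\otimes X_v$
in this equation is the shuffle relation.

The inverse of a group-like series is its image under the antipode
$X_{s_1}\cdots X_{s_n}\mapsto(-1)^nX_{s_n}\cdots X_{s_1}$. Since
$\I_{ab}\I_{ba}=1$, the antipode relation follows.

Finally, $G_{ss}(X_s)=X_s$ by \eqref{leib}, so \eqref{mult} gives
$$G_{ab}(X_{u_1}\cdots X_{u_k})
=\I_{au_1}X_{u_1}\I_{u_1u_2}X_{u_2}\cdots X_{u_k}\I_{u_kb}.$$
The coefficient of $X_w$ in this series is $G_{uw}$. Substituting it into
$\Delta\I(a;w;b)=\sum_u\I(a;u;b)\otimes G_{uw}$, which is Lemma
\ref{holonomy}(1), we obtain the formula of Theorem \ref{coproduct}. If
$(a,w,b)$ is simple, all the sequences in that formula are simple. If $a=b$
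and $w$ is not empty, all its terms are zero.\qed

\section{Review of the Realization by Chains.}

Let $F\subset\C$. This section defines the two sides of Theorem \ref{hodge}.

A mixed Hodge--Tate structure (MHTS) is given by a finite dimensional graded
$\Q$-vector space $H=\bigoplus H_{2r}$ and a second rational structure $H_B$
on $H\otimes\C$. The two rational structures must agree on the graded
quotients of the filtration $\bigoplus_{j\le r}H_{2j}\otimes\C$. Morphisms
are graded maps that preserve $H_B$. A homogeneous vector $v$ and a
homogeneous covector $\phi$ define a \emph{framed} class $[H,v,\phi]$
\cite{BGSV}. It is unchanged by a shift of the grading, and
\begin{equation}\label{frame}
[H,v,\phi\circ f]=[H',f(v),\phi]\qquad\text{for every morphism }f:H\to H'.
\end{equation}
Framed classes are multiplied by the tensor product.

\begin{defn}{\bf (Hodge iterated integral).}
Let $|w|=n$. Let $\Pi_{ab}$ be $A$ modulo the words longer than $n$, with
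$X_s$ in weight $-2$. Its second rational structure is spanned by the series
$$\Phi(\gamma)=\sum_{u=u_1\cdots u_k}(2\pi i)^{-k}
\Bigl(\int_\gamma\frac{dt}{t-u_1}\circ\dots\circ\frac{dt}{t-u_k}\Bigr)X_u,$$
where $\gamma$ runs over the paths from $a$ to $b$ in $\C-S$. An endpoint in
$S$ is replaced by the tangent vector $\partial/\partial t$, and divergent
integrals are regularized accordingly. Put
$\I^{\HH}(a;w;b)=[\Pi_{ab},1,X_w']$, where $X_w'$ takes the coefficient of
$X_w$.
\end{defn}

We use the following standard facts \cite{G1,G2}. These classes do not depend
on $S$. They satisfy the triviality, shuffle and antipode relations. For
$b\ne0$, both $\I^{\HH}(0;0;b)$ and $\I^{\HH}(1;0;b)$ are the Kummer class of
$b$.

\begin{defn}{\bf (The chain complex \cite{HKT}).}
Consider rational semi-algebraic $p$-chains $c$ on $\mathbb P^1(\C)^m$,
modulo chains supported outside $\Box^m$. Let $\delta$ be the topological
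boundary. Call $c$ \emph{admissible} if $c$ and $\delta c$ meet every face of
$\Box^m$ of complex codimension $j$ in real codimension at least $2j$. Let
$\Ch$ be the sum over $m$ and $p$ of the spaces of alternating admissible
chains, placed in degree $m-p$. Its differential is
$d=\partial+(-1)^m\delta$. Here $\partial$ is the cubical differential, and
intersection with a face is the cap product with its Thom class. Put
$$\per(c)=\frac{(-1)^{m(m-1)/2}}{(2\pi i)^m}
\int_c\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}$$
if $p=m$, and $\per(c)=0$ otherwise.
\end{defn}

\begin{thm}[{\cite[Part II, \S\S4--5]{HKT}; see also \cite[\S3]{K}}]\label{HKT}
The product $Zc=\Alt(Z\times c)$ makes $\Ch$ a DG module over $\N$, and
$\Q\to\Ch$ is a quasi-isomorphism. The integrals $\per(c)$ converge
absolutely. One has $\per(dc)=0$, and $\per(Zc)=0$ for $Z\in\N(r)$ with
$r>0$.
\end{thm}

Make $\Ch$ a right module by $cZ=(-1)^{\deg c\deg Z}Zc$, and let $\HH_B$ be
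the image of
$$H^0B(\Ch,\N)\longrightarrow\chi_F\otimes\C,\qquad
c[a_1|\cdots|a_k]\longmapsto\per(c)[a_1|\cdots|a_k].$$
Filter $B(\Ch,\N)$ by the total codimension of the $a_i$. The graded pieces
are $\Ch\otimes B(\N)(r)$. By Theorem \ref{HKT}, $\per$ induces a filtered
quasi-isomorphism from $B(\Ch,\N)\otimes\C$ to the split complex
$B(\N)\otimes\C$. Hence $\HH=(\chi_F,\HH_B)$, with $\chi_F(r)$ in weight $2r$,
is a filtered union of MHTS's. This is the argument of \cite{HKT}, where the
module is written at the other end of the bar.

\begin{defn}{\bf (Realization).}
For $\xi\in\chi_F(n)$ put $\Real(\xi)=(-1)^n[\HH,\xi,\epsilon]$, where
$\epsilon$ is the counit.
\end{defn}

The sign gives the normalization of \cite{BK,FJ}; see Remark \ref{BKreal}.
The map $\Real$ is multiplicative. To see this, multiply a $p$-chain $c$ and a
chain $c'$ on $\mathbb P^1(\C)^{m'}$ by the rule
$cc'=(-1)^{pm'}\Alt(c\times c')$. This makes $\Ch$ a commutative DGA over
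$\N$, and $\per$ is multiplicative by Fubini's theorem. So $\HH_B$ is closed
under the shuffle product, and \eqref{frame} applies to the multiplication
$\HH\otimes\HH\to\HH$.

\section{Hodge Realization of the Holonomy.}

We first suppose that
\begin{equation}\label{conv}
(a,w,b)\text{ is simple},\quad b\ne0,\quad
\text{and $w$ does not begin with $0$ if $a=0$.}
\end{equation}
Let $S$ consist of $0$ and the letters of $w$. Let $\Omega$ and $G$ be the
matrices of $\omega_{ab}$ and $G_{ab}$. Let $U$ be the set of subwords of $w$,
omitting those that begin with $0$ if $a=0$. This set is stable, since
$\omega_{0b}(X_0p)=X_0\,\omega_{0b}(p)$ by \eqref{leib}. By Proposition
\ref{flat}, $\omega_{ab}$ is flat on $U$.

\begin{prop}\label{section}
For every path $\gamma$ from $a$ to $b$ there are chains $\eta_v\in\Ch^0$,
$v\in U$, such that $d\eta_v=\sum_u\eta_u\Omega_{uv}$ and $\per(\eta_v)$ is
the coefficient of $X_v$ in $\Phi(\gamma)$.
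\end{prop}

\noindent{\bf Proof.}
By Weierstrass approximation, applied to $\gamma(t)/t$ if $a=0$, we may
replace $\gamma$ by a homotopic polynomial path $[0,1]\to\C$. It avoids $S$,
except at $t=0$ when $a=0$.

\emph{Sweeping families along $\gamma$.} Let $Z_i$, $1\le i\le k$, be
$P_i$-families for disjoint subsets $P_i$ of $S-\{0\}$. If $a=0$, assume that
$Z_1$ vanishes at $0$. Let $\Delta_k=\{0\le t_1\le\dots\le t_k\le1\}$ and
$$W=\{(t,\zeta_1,\dots,\zeta_k):t\in\Delta_k,\
(\gamma(t_i),\zeta_i)\in Z_i(\C)\}\subset\Delta_k\times\Box^m(\C).$$
This semi-algebraic set is closed. For $a=0$ the reason is that $t_1>0$ at
every limit point, because $Z_1$ vanishes at $0$, and then all
$\gamma(t_i)\ne0$. All faces of the $Z_i$ are smooth over $\A^1-S$. So $W$ is
a manifold with corners, submersive over $\Delta_k$, whose fibres are complex
manifolds transversal to the faces of the cube. Orient $W$ by
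$dt_1\wedge\dots\wedge dt_k$ and the complex structure of the fibres. Push it
forward by the proper projection to $\Box^m(\C)$, apply $\Alt$, and call the
result $\langle Z_1,\dots,Z_k\rangle$.

Projection does not raise dimensions, so this chain lies in $\Ch$.
Push-forward commutes with $\delta$, and with $\partial$ by the projection
formula for the Thom class. Both can therefore be computed on $W$, where
$\partial$ acts on the fibres and $\delta$ on the simplex. If all $Z_i$ have
degree $1$, we get
\begin{align}
\partial\langle Z_1,\dots,Z_k\rangle
&=\sum_{i=1}^k(-1)^{i-1}\langle\dots,dZ_i,\dots\rangle,\label{partial}\\
\delta\langle Z_1,\dots,Z_k\rangle
&=\sum_{i=1}^{k-1}(-1)^{i-1}\langle\dots,Z_iZ_{i+1},\dots\rangle\label{delta}\\
&\qquad-Z_1(a)\langle Z_2,\dots,Z_k\rangle
+Z_k(b)\langle Z_1,\dots,Z_{k-1}\rangle.\notag
\end{align}
In the last term, the sign $(-1)^{k-1}$ of the face $t_k=1$ has cancelled the
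sign from moving $Z_k(b)$ to the front. Also
$\langle\dots,CZ_i,\dots\rangle=(-1)^{i-1}C\langle Z_1,\dots,Z_k\rangle$ for a
constant family $C$ of degree $1$.

\emph{The flat section.} For $v\in U$ let $\eta^k_v$ be the coefficient of
$X_v$ in $\langle R,\dots,R\rangle$, with $k$ entries:
$$\eta_v^k=\sum_{v=v_1\cdots v_k}\langle\rho_{v_1},\dots,\rho_{v_k}\rangle,
\qquad\eta_v=\sum_{k\ge0}(-1)^{k(k-1)/2}\,\eta^k_v.$$
The empty bracket is $1$. If $a=0$, then $\rho_{v_1}$ vanishes at $0$ by the
choice of $U$. The chain $\eta^k_v$ has dimension $m=2|v|-k$ and lies in
$\Box^m$, so it has degree $0$.

Insert $dR=E+R^2+\theta R$ into \eqref{partial}. The terms with $E$ vanish
because $\gamma$ avoids $S-\{0\}$. The terms with $R^2$ are the first sum of
\eqref{delta} for $k+1$ entries. The terms with $\theta R$, and the two
endpoint terms of \eqref{delta}, give the three summands of $\omega_{ab}$.
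Thus
$$\partial\eta^k_v-\delta\eta^{k+1}_v=\sum_u\Omega_{uv}\,\eta^k_u.$$
On $\eta_v^k$ we have $d=\partial+(-1)^k\delta$. Multiplying by
$(-1)^{k(k-1)/2}$ and summing over $k$ gives
$d\eta_v=\sum_u\Omega_{uv}\eta_u=\sum_u\eta_u\Omega_{uv}$.

\emph{Its periods.} For each term of $\eta^k_v$, the map $W\to\Box^m(\C)$
factors through the complex variety $Z_1\times\dots\times Z_k$, which has
dimension $|v|$. If $k<|v|$, then $m>|v|$ and the holomorphic $m$-form pulls
back to zero. If $k=|v|$, the $v_i$ are letters and the $i$-th coordinate is
$1-\gamma(t_i)/v_i$, or $\gamma(t_i)$ when $v_i=0$. The sign in $\eta_v$
cancels the sign in $\per$, and
$$\per(\eta_v)=(2\pi i)^{-k}\int_{\Delta_k}
\frac{d\gamma(t_1)}{\gamma(t_1)-v_1}\wedge\dots\wedge
\frac{d\gamma(t_k)}{\gamma(t_k)-v_k}.$$
This integral converges for $v\in U$, and it is the coefficient of $X_v$ in
$\Phi(\gamma)$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{hodge}.}
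Assume \eqref{conv}, and define $f:\Pi_{ab}\to\chi_F$ by $f(X_u)=G_{uw}$. This
map raises weights by $2|w|$ and kills $X_u$ for $u\notin U$. By Proposition
\ref{section} and Lemma \ref{holonomy}(3),
$$f(\Phi(\gamma))=\sum_{u\in U}\per(\eta_u)\,G_{uw}\in\HH_B$$
for every $\gamma$. So $f$ is a morphism of MHTS's after a shift. We have
$f(1)=\I(a;w;b)$ and $\epsilon\circ f=X_w'$. By \eqref{frame},
$$\I^{\HH}(a;w;b)=[\HH,\I(a;w;b),\epsilon]=(-1)^{|w|}\Real\,\I(a;w;b).$$

The other cases follow from relations that hold on both sides. If $a=b$ we
use triviality. The antipode relation reduces the case $b=0$ to the case
$a=0$. So let $a=0\ne b$ and $w=0^jv$, where $v$ does not begin with $0$. The
case $j=0$ has been done. So has the case $w=0$, because $\rho_0(1)$ is empty
and hence $\I(0;0;b)=\I(1;0;b)$. For $j\ge1$, the shuffle product of the
words $0$ and $0^{j-1}v$ is $j\cdot w$ plus rearrangements of $w$ with $j-1$
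initial zeros. Since $\Real$ is multiplicative, induction on $j$ finishes the
proof.\qed

\section{Complementary Remarks.}

\begin{rem}
Our elements coincide with those of \cite{FJ}, already in $T$. Unwinding
\eqref{rec} writes $\rho_w(x)$ as a sum over the planar trivalent trees with
root $x$ and leaves $w$. The inner vertices carry variables, an edge from $y$
to $y'$ carries the coordinate $1-y/y'$, and an edge from $y$ to a leaf $0$
carries $y$. So $\rho_w(a)-\rho_w(b)$ is their cycle for $(a;w;b)$. By
\eqref{leib}, $\omega_{ab}$ inserts $R(u_j)-R(u_{j+1})$ between consecutive
terms of $(a,u,b)$. The sequences of insertions leading from the empty word
to $w$ are their ordered decompositions of a polygon.
\end{rem}

\begin{rem}\label{BKreal}
In \cite[\S8]{BK} and \cite{FJ}, the construction of Section 6 is applied to
a sub-DGA $\N'$ of $\N$ and an auxiliary DGA $\mathcal D$ of relative
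topological cycles, without the signs in $\per$ and $\Real$. Suppose that
these cycles are semi-algebraic and meet the faces properly. Then
$\mathcal D$ maps to $\Ch$. The elements of $\mathcal D^0(r)$ lie in
$\Box^{2r}$, where the sign in $\per$ is $(-1)^r$. Hence the map
$H^0B(\N')\to\chi_F$, multiplied by $(-1)^r$ in degree $r$, is a morphism
from their MHTS to $\HH$. By \eqref{frame}, their realization is the
restriction of $\Real$. Theorem \ref{hodge} therefore holds for every such
pair $(\N',\mathcal D)$ for which their realization is defined and $\N'$
contains our cycles. It holds for the realization of \cite[\S7]{BK} whenever
the comparison theorem of \cite[\S8]{BK} applies to such a pair.
\end{rem}

\end{document}
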